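\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\qee}{\mbox{\hspace{0.2mm}}\hfill$\triangle$}
\newenvironment{remark}{\begin{rem}\rm}{\qee\end{rem}}
\newenvironment{example}{\begin{ex}\rm}{\qee\end{ex}}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Ql}{\overline{\Q}_\ell}
\newcommand{\var}{{\PP_\Sigma}}
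\newcommand{\varo}{{\PP_\Sigma^\circ}}

\begin{document}
\title[Picard and class groups of surfaces in toric 3-folds]{Picard and class groups of surfaces\\[5pt] in toric 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Picard group and the divisor class group of a very general surface in any ample linear system on any projective toric 3-fold, in every characteristic. This gives a necessary and sufficient condition for the Noether-Lefschetz theorem to hold, and decides when a very general Laurent polynomial in three variables defines a factorial ring. We also treat the linear systems of Weil divisors.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to compute the Picard group and the class group of a very general ample surface in a toric threefold. Let $\var$ be a projective toric threefold, not necessarily simplicial, over an algebraically closed field of characteristic $p\ge 0$. Let $L$ be an ample line bundle on it, and $X$ a very general member of $|L|$. Denote by $q$ the degree of the morphism given by $|L|$ onto its image, and by $q_p$ the inseparable degree. We prove (Theorem \ref{main}) that
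\begin{gather*}
\Cl(X)\simeq \Cl(\var)\oplus\Z^e\oplus(\Z/q_p\Z)^{h^0(L)-3},\\
\Pic(X)\simeq\Pic(\varo)\oplus\Z^e,
\end{gather*}
where $\varo$ is the complement of the fixed points of the torus. If $p_g(X)>0$ then
$$e=L^3\Bigl(\frac1{q_p}-\frac1q\Bigr),$$
and if $p_g(X)=0$ the number $e$ is given by a count of lattice points.

It follows that $\Cl(\var)\to\Cl(X)$ is an isomorphism if and only if either $p_g(X)>0$ and $|L|$ is birational, or the polytope of $L$ is a lattice pyramid or a Lawrence prism. This condition is the same in all characteristics. The Picard number, on the other hand, may depend on $p$: for $\var$ simplicial and $p_g(X)>0$, it equals that of $\var$ exactly when the morphism given by $|L|$ is generically injective. For every $j\ge2$ there is an example with $\rho(\var)=1$ and $p_g(X)=j-1$ in which $\rho(X)=6j+1$ if $p\ne3$, while $\rho(X)=1$ if $p=3$.

Our starting point is the theorem of Bruzzo and Grassi \cite{BG1}. They work over $\C$, with $\var$ simplicial, and show that $\rho(X)=\rho(\var)$ if the map $T_X\mathcal M\otimes PH^{2,0}(X)\to PH^{1,1}(X)$ given by the infinitesimal variation of Hodge structure is surjective; here $\mathcal M$ is the moduli space of the hypersurfaces and $PH$ is primitive cohomology. This holds for anticanonical surfaces in Fano threefolds, and in further cases described in \cite{BG3}. Weighted projective spaces had been studied in \cite{Cox,dJS}.

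Other sufficient conditions come from results on general threefolds. For a very ample bundle on a smooth complex threefold, Moishezon \cite{Moi} showed that it is enough for the vanishing cohomology to have a nonzero $(2,0)$ part. Ravindra and Srinivas \cite{RS} proved that restriction is an isomorphism of class groups on a normal complex threefold, under a global generation hypothesis on the adjoint sheaf. In positive characteristic there are Deligne's theorem on complete intersections in projective space \cite{Del}, and the theorem of Ji \cite{Ji}, which gives an isomorphism up to torsion when $L$ is the $d$-th power of a very ample bundle, with $d=4$ or $d\ge6$. Example \ref{exgood} shows that our criterion applies when the conditions of \cite{BG1} and \cite{RS} both fail.

The problem has an affine counterpart. Dolgachev \cite{Dol} studied the factoriality of the ring defined by a generic Laurent polynomial in at least four variables. For three variables, Bruzzo and Grassi \cite{BG2} gave a sufficient condition for $\Q$-factoriality over $\C$. We determine the class group of this ring for every three-dimensional Newton polytope, and deduce the projective statements from it.

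We do not use the Jacobian ring. The rank is controlled by Lefschetz's monodromy argument, in the form given to it by Brylinski's Radon transform \cite{Bry} (see also \cite{Katz}). In positive characteristic the main tool is a matrix of Hasse-Witt type, which is invertible by an argument of Adolphson and Sperber \cite{AS,HLYY}. We use it twice. Its block indexed by the interior lattice points shows that the cohomology is not all algebraic. The whole matrix turns out to describe the Cartier operator on logarithmic 1-forms when $|L|$ is inseparable, and this gives the torsion of the class group. The use of logarithmic derivatives to compute class groups goes back to Cartier and Samuel \cite{Car,Sam}.

In Section \ref{background} we fix the notation, compactify the affine surface, and compute its units and the dimension of its variable cohomology. Section \ref{Pic} deals with the monodromy and the Hasse-Witt matrix, and then proves the main theorem. We extend the computation of the class group to Weil divisors which need not be Cartier or ample; this gives, for instance, the Picard number of very general quasi-smooth surfaces of non-Cartier degree in weighted projective spaces. In characteristic zero we also allow an arbitrary set of monomials, which extends Shioda's algorithm for four monomials \cite{Shi}. Such incomplete linear systems are not treated here in positive characteristic. We conclude with examples and with the case of K3 surfaces.

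\bigskip

\section{Hypersurfaces in complete toric threefolds}\label{background}

We work over an algebraically closed field $k$ of characteristic $p\ge0$, and denote by $k_0\subset k$ the algebraic closure of the prime field. Our reference for toric geometry is \cite{CLS}; the results that we take from it hold over any field.

\subsection{Preliminaries and notation}
Let $M$ be a lattice of rank 3 and $T=\Spec k[M]$ the corresponding torus, with characters $t^m$, $m\in M$. Let $A\subset M$ be a finite set whose convex hull $\Delta$ has dimension 3. After a translation we may, and shall, assume that $0\in A$. We call $A$ \emph{complete} if $A=\Delta\cap M$. \emph{We always assume that $A$ is complete or that $p=0$.} Incomplete sets are only needed for Theorem \ref{monomial}.

\begin{defin}\label{invariants}
We denote by $n$ the number of lattice points of $\Delta$, and by $v$ its volume, normalized so that a unimodular tetrahedron has volume $1$. For a face $\Gamma$ we write $l^*(\Gamma)$ for the number of lattice points in its relative interior, and we let $s$ be the sum of the numbers $l^*(\Gamma)$ over all facets.

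Let $M'$ be the subgroup of $M$ generated by $A$, and $q=[M:M']$. We denote by $q_p$ the largest power of $p$ dividing $q$, with $q_p=1$ if $p=0$.
\end{defin}

The monomials $t^m$, $m\in A$, define a morphism $\phi\colon T\to\PP=\PP^{|A|-1}$. It is the composition of the isogeny $T\to T'=\Spec k[M']$, of degree $q$, with a locally closed embedding of $T'$. If $\Delta$ is the polytope of an ample line bundle $L$ on $\var$ and $A$ is complete, then $n=h^0(L)$, $v=L^3$ and $l^*(\Delta)=h^0(K_\var+L)=p_g(X)$, and $q$, $q_p$ are the degrees considered in the Introduction.

\begin{defin}
The Laurent polynomial $f=\sum_{m\in A}c_mt^m$ is \emph{very general} if its coefficients are algebraically independent over $k_0$.
\end{defin}

If $k$ is uncountable, this holds outside a countable union of hypersurfaces. From now on $f$ is very general, and $Z\subset T$ is its zero scheme. Thus $Z=\phi^{-1}(H)$, where the hyperplane $H$ is a geometric generic point of the dual projective space $\check\PP$ over $k_0$.

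For a face $\Gamma$ of $\Delta$, let $M_\Gamma$ be the lattice of the elements of $M$ that are parallel to $\Gamma$.

\begin{lemma}\label{faces}
Let $A$ be complete. For every proper face $\Gamma$, the differences of the points of $A\cap\Gamma$ generate $M_\Gamma$. If $\Gamma$ is a facet, with primitive normal vector $u$, then $M'=\{m\in M\mid \langle m,u\rangle\in q\Z\}$. In particular $M'=\Z^2\oplus q\Z$ in a suitable basis of $M$.
\end{lemma}

\begin{proof}
A lattice segment contains a primitive segment, and a lattice polygon contains a unimodular triangle. This gives the first claim. For a facet it implies that $M'$ contains $M_\Gamma$, which is the kernel of the surjection $u\colon M\to\Z$.
\end{proof}

We shall need two classification theorems. A \emph{lattice pyramid} is the convex hull of a lattice polygon and of a lattice point at lattice distance one from its plane. A \emph{Lawrence prism} is, in suitable affine lattice coordinates, the convex hull of three vertical lattice segments lying over the points $(0,0)$, $(1,0)$, $(0,1)$.

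\begin{prop}\label{classif}
Let $A$ be complete.
\begin{enumerate}
\item \cite[Lemmas 1.1, 1.2 and Thm.~1.3]{BS} If $q\notin\{1,2,3,5\}$, then in suitable affine lattice coordinates $\Delta$ is the tetrahedron with vertices $(0,0,0)$, $(a,0,0)$, $(0,0,1)$, $(br,bq,1)$, where $a,b\ge1$ and $r$ is prime to $q$. Its $a+b+2$ lattice points lie on the two horizontal edges.
\item \cite[Thm.~4.3]{BKN} One has $l^*(\Delta)=0$ and $v-n+3-s=0$ if and only if $\Delta$ is a lattice pyramid or a Lawrence prism.
\end{enumerate}
\end{prop}

The polytopes in (2) are called \emph{thin} in \cite{BKN}. In dimension 3 this means that $l^*(\Delta)=0$ and $l^*(2\Delta)=s$; by Ehrhart reciprocity, $l^*(2\Delta)=v-n+3$ when $l^*(\Delta)=0$.

\subsection{Nondegenerate compactifications}
Let $Y$ be a smooth projective toric threefold whose fan refines the normal fan of $\Delta$. The polytope $\Delta$ defines a line bundle on $Y$, which we also call $L$, and which is generated by the sections $t^m$, $m\in A$. Let $S\subset Y$ be the zero scheme of $f\in H^0(Y,L)$, and let $B=S\setminus Z$. For a ray $\tau$ we denote by $\Delta_\tau$ the face of $\Delta$ on which $\tau$ takes its minimum, and by $D_\tau$ the corresponding toric divisor if $\tau$ belongs to the fan.

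If $N$ is a nef line bundle with polytope $\Theta$ on a complete toric variety, then $N$ has no higher cohomology, while the cohomology of $N^{-1}$ is concentrated in degree $\dim\Theta$ and has dimension $l^*(\Theta)$ \cite[Thms.~9.2.3 and 9.2.7]{CLS}. From the ideal sheaf sequence of $S$ we get
\begin{equation}\label{vanishing}
\begin{gathered}
H^0(\cO_S)=k,\qquad H^1(\cO_S)=0,\qquad H^2(\cO_S)\simeq H^3(Y,L^{-1}),\\
H^0(S,L^{-1})=H^1(S,L^{-1})=0,\qquad H^0(S,L)=H^0(Y,L)/kf .
\end{gathered}
\end{equation}

\begin{lemma}\label{transversal}
The scheme $S$ is transversal to all orbits in $Y\setminus T$, so that it is smooth along $B$, and $B$ has simple normal crossings. It is a normal irreducible surface, and is smooth if $q_p=1$. According as $\Delta_\tau$ has dimension $0$, $1$ or $2$, the intersection $S\cap D_\tau$ is empty, a disjoint union of $l^*(\Delta_\tau)+1$ rational curves, or an irreducible curve of genus $l^*(\Delta_\tau)$.
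\end{lemma}

\begin{proof}
An orbit $O\subset Y\setminus T$ determines a proper face $\Gamma$ and a smooth projection $O\to\Spec k[M_\Gamma]$. The equation of $S\cap O$ is the pullback of $\sum_{m\in A\cap\Gamma}c_mt^{m-m_0}$, where $m_0$ is a vertex of $\Gamma$. The monomials in this sum define an unramified morphism from $\Spec k[M_\Gamma]$ to a projective space, by Lemma \ref{faces} or because $p=0$. Hence $S\cap O$ is a smooth divisor, possibly empty, by Bertini's theorem \cite[Thm.~6.3]{Jou}. If $q_p=1$ the same applies to $O=T$.

In all cases the singular locus of $S$ is complete and contained in $T$, hence finite. So $S$ is normal by Serre's criterion, and it is connected by \eqref{vanishing}. The last claim is read off from the equation when $\dim\Delta_\tau\le1$. For a facet it follows from the vanishing theorem above, applied on $D_\tau$.
\end{proof}

The sheaf of logarithmic 1-forms on $Y$ is $M\otimes\cO_Y$, with $m$ corresponding to $dt^m/t^m$. We define a sheaf $\Omega$ on $S$ by the exact sequence
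\begin{equation}\label{Omega}
0\to L^{-1}|_S\xrightarrow{\ df\ }M\otimes\cO_S\to\Omega\to0 .
\end{equation}
It is the sheaf of K\"ahler differentials on $Z$, and it is $\Omega^1_S(\log B)$ on the smooth locus of $S$. At the singular points it has depth at least one, by \eqref{Omega}. Thus $\Omega$ is torsion-free, and we regard its sections as rational forms. By \eqref{vanishing},
\begin{equation}\label{forms}
H^0(S,\Omega)=M\otimes k .
\end{equation}

When $p>0$ we shall use the Cartier operator $\mathscr C$ on closed rational forms. It is $p^{-1}$-linear, and a rational 1-form can be written as $dg/g$ if and only if it is closed and fixed by $\mathscr C$; moreover $dg=0$ if and only if $g$ is a $p$-th power \cite{Car}.

\begin{prop}\label{units}
One has $\cO(Z)^*=k^*\times M$, and $\Pic(Z)$ is free of finite rank.
\end{prop}

\begin{proof}
The group $\Pic(S)$ is finitely generated because $H^1(\cO_S)=0$, and it surjects onto $\Pic(Z)$ because $S$ is smooth along $B$. The group $U=\cO(Z)^*/k^*$ embeds into the group of divisors supported on $B$, so it is free of finite rank.

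For a prime $r$, let $E_r$ be the group of nonzero rational functions whose divisor on $Z$ is $r$ times a Cartier divisor, modulo $r$-th powers. There is an exact sequence
$$0\to U/rU\to E_r\to\Pic(Z)[r]\to0 .$$
It suffices to show that $M/rM\to E_r$ is bijective for every $r$. Indeed $\Pic(Z)$ is then torsion-free, and $M\to U$ is an isomorphism because it is so modulo every prime.

If $r\ne p$, the map in question is $H^1(T,\mu_r)\to H^1(Z,\mu_r)$, and the claim is Deligne's weak Lefschetz theorem for a generic hyperplane. We recall the argument. As $\phi$ is affine and quasi-finite, $\mathcal F=R\phi_*\mu_r[3]$ is perverse, and $H^i_c(\PP\setminus H,\mathcal F)=0$ for $i<0$ \cite[4.1.2, 4.1.3]{BBD}. Hence $H^1(T,\mu_r)=H^{-2}(\PP,\mathcal F)\simeq H^{-2}(H,\mathcal F)$. Now $H$ is a geometric generic fibre of the universal hyperplane, whose total space is smooth over $\PP$. By smooth base change the last group is $H^1(Z,\mu_r)$.

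Let $r=p$, and let $g$ represent an element of $E_p$. Locally on $S$, the function $g$ is the product of a unit, a $p$-th power, and powers of the equations of the components of $B$. So $g\mapsto dg/g$ embeds $E_p$ into the space \eqref{forms}. The operator $\mathscr C$ acts on this space by $m\otimes c\mapsto m\otimes c^{1/p}$, and its fixed points form $M\otimes\F_p$. Therefore $E_p=M/pM$.
\end{proof}

\subsection{Variable cohomology of a hypersurface}
In this subsection $q_p=1$, so that $S$ is smooth. We take \'etale cohomology with coefficients in $\Ql$, where $\ell\neq p$, and omit Tate twists.

\begin{defin}
The \emph{variable cohomology} $V$ is the image of the restriction $H^2(S)\to H^2(Z)$. We denote by $V^{\rm alg}\subset V$ the subspace spanned by the classes of divisors.
\end{defin}

The space $V$ is the lowest weight part $W_2H^2(Z)$, so it does not depend on $Y$. The Kummer sequence gives $V^{\rm alg}\simeq\Pic(Z)\otimes\Ql$. The kernel of $H^2(S)\to V$ is spanned by the components of $B$; hence $V^{\rm alg}=V$ if and only if $\rho(S)=b_2(S)$.

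Over $\C$ the following formula is contained in the work of Danilov and Khovanski\u\i\ \cite{DK}.

\begin{lemma}\label{dimV}
$\dim V=v-n+3+l^*(\Delta)-s$.
\end{lemma}

\begin{proof}
Let $B$ have $\beta$ components and $\delta$ nodes; the genera of the components add up to $s$. We have $b_1(S)=0$ by \eqref{vanishing}, and $b_1(Z)=3$ by Proposition \ref{units}. The Gysin sequence then gives $\dim V=b_2(S)-\beta+3$. By \eqref{Omega},
$$v=c_2(\Omega^1_S(\log B))=\chi(S)-\chi(B)=2+b_2(S)-(2\beta-2s-\delta).$$
Hence $\dim V=v+1-s-(s+\delta-\beta)$. Finally $\cO_S(K_S+B)=L|_S$, so that
$$s+\delta-\beta=\chi(\omega_B)=\chi(S,L)-\chi(\omega_S)=(n-1)-(1+l^*(\Delta)).\qedhere$$
\end{proof}

\bigskip

\section{The Picard and class groups of the very general surface}\label{Pic}

\subsection{The monodromy representation}
We keep the assumption $q_p=1$. The kernel $G$ of $T\to T'$ is a group of order $q$ which acts on $Z$ and $S$. After identifying the $q$-th roots of unity in $k$ and in $\Ql$, its group of characters is $M/M'$, and we have a decomposition into eigenspaces
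$$V=\bigoplus_{\chi\in M/M'}V_\chi .$$
Let $M'\subset M_1\subset M$ be an intermediate lattice. The surface $Z_1$ defined by $f$ in $\Spec k[M_1]$ is the quotient of $Z$ by a subgroup of $G$. Taking invariants in $W_2H^2(Z)$ we see that
\begin{equation}\label{quotient}
\text{the variable cohomology of $Z_1$ is }\bigoplus_{\chi\in M_1/M'}V_\chi .
\end{equation}

The surfaces $Z$ and $S$ are defined over the function field $K=k_0(\check\PP)$. Cohomology and N\'eron-Severi groups do not change when we pass from $\overline K$ to $k$. So the absolute Galois group $\Pi$ of $K$ acts on $V$. This action commutes with that of $G$, and both preserve $V^{\rm alg}$.

We recall Brylinski's theorem. Let $p_1$, $p_2$ be the projections of the universal hyperplane to $\PP$ and $\check\PP$. For a perverse sheaf $I$ on $\PP$ set
$$\mathscr R(I)={}^p\mathcal H^0\bigl(Rp_{2*}\,p_1^*I\,[\dim\PP-1]\bigr).$$
Then $\mathscr R$ induces an equivalence between the categories of perverse sheaves on $\PP$ and on $\check\PP$, each taken modulo the Serre subcategory of constant objects \cite{Bry}, \cite[Ch.~IV]{KW}. In particular, if $I$ is simple, $\mathscr R(I)$ has at most one nonconstant Jordan-H\"older factor. Its geometric generic stalk is $H^{-1}(H,I)$. So this $\Pi$-module has at most one nontrivial Jordan-H\"older factor, counted with multiplicity.

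\begin{prop}\label{irreducible}
Every $V_\chi$ is either zero or an irreducible $\Pi$-module. Hence $V^{\rm alg}$ is the sum of some of the spaces $V_\chi$.
\end{prop}

\begin{proof}
The universal surface $\mathscr S\subset Y\times\check\PP$ is a projective bundle over $Y$. By the decomposition theorem \cite[5.3.8, 5.4.5, 6.2.5]{BBD}, the $\Pi$-module $H^2(S)$ is semisimple, and its invariants come from $H^2(\mathscr S)$. The latter space is generated by the toric divisors of $Y$ and the hyperplane class of $\check\PP$, and these classes vanish on $Z$. Thus $V$ has no trivial Jordan-H\"older factor.

Let $\bar\phi\colon Y\to\PP$ be the extension of $\phi$; note that $\bar\phi^{-1}(T')=T$. By the decomposition theorem, the $\chi$-part of $R\bar\phi_*\Ql[3]$ is a sum $I_\chi\oplus J_\chi$. Here $I_\chi$ is the intersection complex of a local system of rank one on $T'$, so that it is simple, and $J_\chi$ vanishes on $T'$. Proper base change gives
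$$H^2(S)_\chi=H^{-1}(H,I_\chi)\oplus H^{-1}(H,J_\chi).$$
The restriction from $S$ to $Z$ corresponds to the restriction from $H$ to $H\cap T'$, which kills the second summand. So $V_\chi$ is a quotient of $H^{-1}(H,I_\chi)$, and has at most one nontrivial Jordan-H\"older factor.
\end{proof}

\subsection{The Hasse-Witt matrix}
Let $p>0$. For $m,m'\in A$ we denote by $h_{m,m'}$ the coefficient of $t^{pm-m'}$ in $f^{p-1}$. For the set of interior points the next Lemma is proved in \cite{AS,HLYY}. We follow their idea of isolating the diagonal term. No assumption on $q$ is needed.

\begin{lemma}\label{HW}
For every nonempty subset $A'\subset A$ the matrix $(h_{m,m'})_{m,m'\in A'}$ is invertible.
\end{lemma}

\begin{proof}
We must show that the determinant is a nonzero polynomial in the variables $c_m$ over $\F_p$. A term of its full expansion is given by a permutation $\sigma$ of $A'$ and, for every $m\in A'$, a sequence $a_{m,1},\dots,a_{m,p-1}$ of points of $A$ such that
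$$pm=\sigma(m)+a_{m,1}+\dots+a_{m,p-1}.$$
Fix a Euclidean norm, and give $c_a$ the weight $\|a\|^2$. By strict convexity,
$$\|\sigma(m)\|^2+\sum_i\|a_{m,i}\|^2\ge p\,\|m\|^2,$$
with equality only if all $p$ points are equal to $m$. Summing over $m$, we find that the term has weight at least $(p-1)\sum_{m\in A'}\|m\|^2$, and that exactly one term attains this bound. Therefore $\prod_{m\in A'}c_m^{p-1}$ occurs with coefficient 1.
\end{proof}

In the next statement $p$ is arbitrary. Let $\omega$ be a nonzero invariant 3-form on $T$. The forms $t^m\omega/f$, with $m$ an interior lattice point of $\Delta$, are a basis of $H^0(Y,K_Y+S)$; if $S$ is smooth, their residues are a basis of $H^0(S,K_S)$.

\begin{prop}\label{notall}
Let $A$ be complete and $q_p=1$. If $l^*(\Delta)>0$, then $V^{\rm alg}\ne V$.
\end{prop}

\begin{proof}
We have to show that $\rho(S)<b_2(S)$. For $p=0$ this follows from $H^0(S,K_S)\ne0$. Let $p>0$. Under the isomorphism $H^2(\cO_S)\simeq H^3(Y,L^{-1})$, Frobenius becomes $\xi\mapsto f^{p-1}\xi^p$. This is Serre dual to the Cartier operator on $H^0(Y,K_Y+S)$, which is
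$$t^{m'}\omega/f\longmapsto\sum_m h_{m,m'}^{1/p}\,t^m\omega/f ,$$
where $m$ and $m'$ are interior lattice points. By Lemma \ref{HW} and \eqref{vanishing}, Frobenius is bijective on all groups $H^i(\cO_S)$. It is then bijective on the Witt vector cohomology $H^2(S,W\cO_S)$. On this group the Verschiebung is injective, since $H^1(\cO_S)=0$, and its cokernel is $H^2(\cO_S)\ne0$. So $H^2(S,W\cO_S)$ is nonzero and has no $p$-torsion. After tensoring by $\Q$ it is the part of slope less than 1 of the second crystalline cohomology \cite[II.3.5]{Ill}. As divisor classes have slope 1, we get $\rho(S)<b_2(S)$.
\end{proof}

\subsection{Picard group and class group}
In this subsection $A$ is complete and $p$ is arbitrary. With the notation of Definition \ref{invariants} we set
\begin{equation}\label{excess}
e=\begin{cases}
\ v/q_p-v/q&\text{if } l^*(\Delta)>0,\\[2pt]
\ v/q_p-n+3-s&\text{if } l^*(\Delta)=0.
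\end{cases}
\end{equation}
We can now state the main result. Recall that $\varo$ is $\var$ with the fixed points of $T$ removed.

\begin{thm}\label{main}
Let $\var$ be a projective toric threefold over an algebraically closed field of characteristic $p\ge0$, and $L$ an ample line bundle on it, with polytope $\Delta$. Let $X\in|L|$ be very general, and $Z=X\cap T$.
\begin{enumerate}
\item One has $\Pic(Z)\simeq\Z^e$ and $\Cl(Z)\simeq\Z^e\oplus(\Z/q_p\Z)^{n-3}$.
\item The surface $X$ is normal and $\Q$-factorial, and lies in $\varo$. The restriction maps $\Cl(\var)\to\Cl(X)$ and $\Pic(\varo)\to\Pic(X)$ are split injective, and
\begin{gather*}
\Cl(X)\simeq\Cl(\var)\oplus\Z^e\oplus(\Z/q_p\Z)^{n-3},\\
\Pic(X)\simeq\Pic(\varo)\oplus\Z^e .
\end{gather*}
\end{enumerate}
In particular $\rho(X)=\operatorname{rk}\Cl(\var)+e$, which is $\rho(\var)+e$ if $\var$ is simplicial.
\end{thm}

The proof rests on three Lemmas. The first settles the case where $\phi$ is separable, and the other two compute the torsion when it is not.

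\begin{lemma}\label{separable}
If $q_p=1$, then $\Cl(Z)=\Pic(Z)\simeq\Z^e$.
\end{lemma}

\begin{proof}
As $Z$ is smooth, by Proposition \ref{units} we only need to show that $\dim V^{\rm alg}=e$. We claim that $H^2(S)_\chi$ lies in the span of the divisor classes if $\chi\ne0$, and also for $\chi=0$ if $l^*(\Delta)=0$.

If $p=0$ we may assume that $k=\C$. All interior lattice points belong to $A\subset M'$, so $G$ acts trivially on $H^0(S,K_S)$. The kernel of the projector $\frac1q\sum_{g\in G}g$ on $H^2(S,\Q)$ is then of type $(1,1)$, and so is all of $H^2(S,\Q)$ if $l^*(\Delta)=0$. The claim follows from the Lefschetz theorem on $(1,1)$-classes. If $p>0$ we lift the coefficients of $f$ to the Witt ring of $k$. This gives a smooth projective lifting of $S$, on which $G$ acts. Specialization identifies the cohomology of its geometric generic fibre with that of $S$, commutes with $G$, and takes divisor classes to divisor classes. So the claim holds in this case too.

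If $l^*(\Delta)=0$ we conclude that $V^{\rm alg}=V$, and apply Lemma \ref{dimV}. If $l^*(\Delta)>0$, Propositions \ref{irreducible} and \ref{notall} give $V^{\rm alg}=\bigoplus_{\chi\ne0}V_\chi$. When we replace $M$ by $M'$, the lattice points of $\Delta$ do not change, while the volume becomes $v/q$. By \eqref{quotient} and Lemma \ref{dimV} we obtain $\dim V-\dim V_0=v-v/q$.
\end{proof}

\begin{lemma}\label{ptorsion}
If $q_p>1$, then $\Cl(Z)[p]\simeq(\Z/p\Z)^{n-3}$.
\end{lemma}

\begin{proof}
Let $E$ be the group of nonzero rational functions whose divisor on $Z$ is $p$ times a Weil divisor, modulo $p$-th powers. By Proposition \ref{units} there is an exact sequence
$$0\to M/pM\to E\to\Cl(Z)[p]\to0 ,$$
so we must show that $E$ has $p^n$ elements. Let $S^\circ$ be the smooth locus of $S$, and $\mathcal W=H^0(S^\circ,\Omega)$. As in the proof of Proposition \ref{units}, the map $g\mapsto dg/g$ embeds $E$ into $\mathcal W$. Conversely, if $dg/g$ is regular along a curve, the order of $g$ along it is divisible by $p$. So $E$ is the group of closed forms in $\mathcal W$ that are fixed by $\mathscr C$.

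\emph{The space $\mathcal W$.} By Lemma \ref{faces} there are coordinates $x,y,z$ on $T$ such that $k[M']=k[x^{\pm1},y^{\pm1},z^{\pm q}]$. Set $f_1=x\,\partial f/\partial x$ and $f_2=y\,\partial f/\partial y$. These are nonzero, since $A$ generates $M'$, and have no constant term. So they are nonzero sections of $L|_S$. As $p$ divides $q$, the map $df$ in \eqref{Omega} has components $(f_1,f_2,0)$, and it does not vanish anywhere on $S^\circ$. The Koszul complex of $f_1,f_2$ then shows that
$$\Omega|_{S^\circ}=L\cdot\eta\ \oplus\ \cO\cdot\frac{dz}z,\qquad\text{where}\quad \eta=\frac{dx}{xf_2}=-\frac{dy}{yf_1}.$$
Since $S$ is normal and $S\setminus S^\circ$ is finite, \eqref{vanishing} gives
$$\mathcal W=\bigl(H^0(Y,L)/kf\bigr)\,\eta\ \oplus\ k\,\frac{dz}z .$$
This space has dimension $n$, and is spanned by $dz/z$ and the forms $t^m\eta$ with $m\in A$.

\emph{The Cartier operator on $\mathcal W$.} As $f_2\ne0$ on $Z$, the functions $x,z$ are a separating transcendence basis of $k(Z)$. The corresponding derivation $\partial/\partial z$ kills $y$, hence all of the field $F=k(x,y,z^p)$. For $g\in F$ the form $g\,dx/x$ is therefore closed, and
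$$\mathscr C\Bigl(g\,\frac{dx}x\Bigr)=\bigl(g-\theta^{p-1}g\bigr)^{1/p}\,\frac{dx}x,\qquad\theta=x\frac{\partial}{\partial x}.$$
In particular all forms in $\mathcal W$ are closed. The same formula gives the Cartier operator of the plane curve $f=0$ over an algebraic closure of $k(z)$. This curve is smooth and irreducible by Bertini's theorem, because its coefficients are algebraically independent and its exponents generate $\Z^2$. So we may use the formula of St\"ohr and Voloch for plane curves \cite{SV}. In logarithmic coordinates it says that
$$\mathscr C(g\,\eta)=\psi(f^{p-1}g)^{1/p}\,\eta$$
for a Laurent polynomial $g$ in $x,y$, where $\psi$ retains the monomials whose exponents in $x$ and in $y$ are divisible by $p$.

Take $g=t^{m'}$ with $m'\in A$. All exponents of $z$ in $f^{p-1}t^{m'}$ are divisible by $p$. So the retained monomials have the form $t^{pm}$ with $m\in M$ and $pm\in p\Delta$, that is, with $m\in A$. We obtain
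$$\mathscr C(t^{m'}\eta)=\sum_{m\in A}h_{m,m'}^{1/p}\,t^m\eta .$$
The form $dz/z$ is fixed by $\mathscr C$. By Lemma \ref{HW} with $A'=A$, the operator $\mathscr C$ maps $\mathcal W$ onto itself. A bijective $p^{-1}$-linear endomorphism of an $n$-dimensional space over an algebraically closed field has exactly $p^n$ fixed points, and this concludes the proof.
\end{proof}

\begin{lemma}\label{tetra}
If $q_p>p>0$, the torsion subgroup of $\Cl(Z)$ is $(\Z/q_p\Z)^{n-3}$.
\end{lemma}

\begin{proof}
By Proposition \ref{classif}(1) we may write $f=P(x)+z\,Q(w)$ with $w=x^ry^q$. The polynomials $P$ and $Q$ have simple nonzero roots $\alpha_1,\dots,\alpha_a$ and $\beta_1,\dots,\beta_b$. The open subset $P\ne0$ of $Z$ is isomorphic to the open subset $PQ\ne0$ of the torus with coordinates $x,y$. Its class group is trivial. As $w$ is a primitive character, its units are generated by $k^*$, $x$, $y$, and the functions $x-\alpha_i$ and $w-\beta_j$.

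The complement of this open set in $Z$ consists of curves $C_{ij\lambda}$, $1\le\lambda\le q/q_p$. On $C_{ij\lambda}$ one has $x=\alpha_i$, and $y$ is one of the roots of $\alpha_i^ry^q=\beta_j$. Each root has multiplicity $q_p$, so that
$$\dv(x-\alpha_i)=q_p\sum_{j,\lambda}C_{ij\lambda},\qquad \dv(w-\beta_j)=q_p\sum_{i,\lambda}C_{ij\lambda}.$$
Hence $\Cl(Z)$ is the quotient of $\bigoplus\Z\,C_{ij\lambda}$ by $q_p\Lambda$, where $\Lambda$ consists of the divisors $\sum(u_i+u'_j)\,C_{ij\lambda}$ with $u_i,u'_j\in\Z$. The sublattice $\Lambda$ is primitive, of rank $a+b-1=n-3$.
\end{proof}

\noindent{\em Proof of Theorem \ref{main}}. (1) Let $M''$ be the lattice between $M'$ and $M$ which has index $q_p$ in $M$, and let $Z''$ be the surface defined by $f$ in $\Spec k[M'']$. With respect to $M''$ the polytope $\Delta$ has the same lattice points, volume $v/q_p$ and index $q/q_p$. So the number $e$ does not change, and $\Cl(Z'')=\Pic(Z'')\simeq\Z^e$ by Lemma \ref{separable}.

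The morphism $\pi\colon Z\to Z''$ is finite and purely inseparable of degree $q_p$. On divisors, both $\pi_*\pi^*$ and $\pi^*\pi_*$ are the multiplication by $q_p$. It follows that the kernel of $\pi_*\colon\Cl(Z)\to\Cl(Z'')$ is the torsion subgroup, that it is killed by $q_p$, and that the image is free of rank $e$. The torsion subgroup is $(\Z/q_p\Z)^{n-3}$: this is trivial if $q_p=1$, is Lemma \ref{ptorsion} if $q_p=p$, and is Lemma \ref{tetra} otherwise. Finally $\Pic(Z)$ is free by Proposition \ref{units}, and has rank $e$ because it lies between $\pi^*\Pic(Z'')$ and $\Cl(Z)$.

(2) The surface $X$ avoids the fixed points, as the coefficients of $f$ at the vertices of $\Delta$ are nonzero. By the proof of Lemma \ref{transversal} it is transversal to the other orbits in $\var\setminus T$. It meets each orbit of dimension 1 in a nonempty finite set, and each orbit of dimension 2 in an irreducible curve. Being a Cartier divisor with isolated singularities in a Cohen-Macaulay variety, $X$ is normal. The toric divisors $D_\tau$ restrict to distinct prime divisors $C_\tau$, which are the components of $X\setminus Z$. Since $\Cl(\var)=(\bigoplus\Z D_\tau)/M$ and $\cO(Z)^*/k^*=M$, the localization sequence becomes
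\begin{equation}\label{localization}
0\to\Cl(\var)\to\Cl(X)\to\Cl(Z)\to0 .
\end{equation}

To split \eqref{localization} it is enough, by (1), to lift every torsion class $[D]\in\Cl(Z)$ to a class killed by $q_p$. We have $\pi_*D=\dv(g)$ for some $g\in k(Z'')$, hence $q_pD=\dv_Z(g)$. Let $\nu$ be the valuation of $k(Z)$ along $C_\tau$. Its restriction to $k(Z'')$ is an integer multiple of the analogous valuation $\nu''$, defined using the lattice $M''$. On monomials we have $\nu''(M'')=\Z$, while $\nu(M'')=q_p\Z$ by Lemma \ref{faces}. So the multiple is $q_p$, and $\nu(g)$ is divisible by $q_p$. Thus $\dv_X(g)/q_p$ is an integral divisor, and its class is the required lift.

We turn to the Picard group. If $\sigma\in\Sigma$ has dimension 2, the corresponding affine chart is $U_\sigma=U'_\sigma\times\mathbb G_m$, where $U'_\sigma$ is an affine toric surface. By transversality, the projection $X\cap U_\sigma\to U'_\sigma$ is \'etale at the points lying over the fixed point of $U'_\sigma$, and there is at least one such point. This has two consequences. First, an invariant divisor on $\var$ whose restriction to $X$ is Cartier is itself Cartier on every $U_\sigma$, hence on $\varo$. So by \eqref{localization} the group $\Pic(X)/\Pic(\varo)$ embeds into $\Pic(Z)$. Second, $X$ is \'etale locally a toric surface along $X\setminus Z$, so every Weil divisor is $\Q$-Cartier there. The image of the embedding therefore has finite index, and is free of rank $e$. This gives the formula for $\Pic(X)$. As $\varo$ is $\Q$-factorial, $\Pic(X)$ and $\Cl(X)$ have the same rank, and $X$ is $\Q$-factorial. \qed

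\begin{corol}\label{criterion}
In the situation of Theorem \ref{main} the following are equivalent, in every characteristic:
\begin{enumerate}
\item the restriction $\Cl(\var)\to\Cl(X)$ is an isomorphism;
\item the ring $k[M]/(f)$ is factorial;
\item either $l^*(\Delta)>0$ and $q=1$, or $\Delta$ is a lattice pyramid or a Lawrence prism.
\end{enumerate}
If $\var$ is simplicial and $q_p=1$, they are also equivalent to $\rho(X)=\rho(\var)$.
\end{corol}

\begin{proof}
By \eqref{localization}, both (1) and (2) mean that $\Cl(Z)=0$. As $n\ge4$, this amounts to $q_p=1$ and $e=0$. If $l^*(\Delta)>0$, by \eqref{excess} this says that $q=1$. If $l^*(\Delta)=0$ we apply Proposition \ref{classif}(2), noting that $q=1$ for lattice pyramids and Lawrence prisms. The last claim follows from $\rho(X)=\rho(\var)+e$.
\end{proof}

\begin{remark}
One has $q=1$ if $L$ is very ample. Moreover, if $k[M']=k[x^{\pm1},y^{\pm1},z^{\pm q}]$, Lemma \ref{faces} shows that the divisors of $x$ and $y$ on $\var$ are divisible by $q$. Hence $\Cl(\var)$ contains $(\Z/q\Z)^2$. So $q=1$ for every ample line bundle whenever the torsion of $\Cl(\var)$ is cyclic, for instance on a weighted projective space. In all these cases $p_g(X)>0$ implies $\Cl(X)\simeq\Cl(\var)$.
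\end{remark}

\subsection{Other linear systems}
Let now $\var$ be any complete toric threefold, and $D$ any Weil divisor on it, which we may take to be invariant. The space $H^0(\var,\cO(D))$ has a basis of monomials, indexed by the lattice points of a rational polytope. They form a set $A$ which contains all lattice points of its convex hull $\Delta$. If $\dim\Delta\le2$, the surface $Z$ is the product of a torus with a curve or a finite set, and the problem is not one about surfaces. So we assume that $\dim\Delta=3$, and define $e$ by \eqref{excess}.

Consider the following rays $\tau$: those of $\Sigma$, and those in the relative interior of a 2-dimensional cone $\sigma\in\Sigma$ for which $\Delta_\tau$ is not contained in a line parallel to $\sigma^\perp$. The latter are the finitely many rays along which the support function of $\Delta$, restricted to $\sigma$, fails to be linear. Count each of these rays with weight $0$, $l^*(\Delta_\tau)+1$ or $1$, according as $\Delta_\tau$ is a vertex, an edge or a facet. Let $\beta(\Sigma,\Delta)$ be the sum of the weights.

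\begin{thm}\label{weil}
Let $X$ be the normalization of the moving part of a very general member of $|D|$. In every characteristic there is an exact sequence
$$0\to M\to\Z^{\beta(\Sigma,\Delta)}\to\Cl(X)\to\Z^e\oplus(\Z/q_p\Z)^{n-3}\to0 .$$
If $X$ is $\Q$-factorial, for example if it is a quasi-smooth surface in a complex simplicial toric threefold, then $\rho(X)=\beta(\Sigma,\Delta)-3+e$.
\end{thm}

\begin{proof}
The surface $X$ is the normalization of the closure of $Z$ in $\var$. By Proposition \ref{units} and Theorem \ref{main}(1), the sequence is the localization sequence for $Z\subset X$, provided that $X\setminus Z$ contains exactly $\beta(\Sigma,\Delta)$ curves. Choose $Y$ so that its fan also refines $\Sigma$; this fan contains all the rays listed above. The curves in $X\setminus Z$ correspond to the components of $B$ that are not contracted by $Y\to\var$.

Let $C$ be a component of $S\cap D_\tau$, and $\sigma$ the smallest cone of $\Sigma$ containing $\tau$. If $\sigma=\tau$, then $C$ is not contracted, and if $\dim\sigma=3$ it is. If $\dim\sigma=2$, it is contracted exactly when the character generating $\sigma^\perp\cap M$ is constant on it, that is, when $\Delta_\tau$ is an edge parallel to $\sigma^\perp$. We conclude by Lemma \ref{transversal}.
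\end{proof}

In characteristic zero the set $A$ can be arbitrary. Let $\Xi$ be the set of the classes $\chi\in M/M'$ such that no generator of the cyclic group $\langle\chi\rangle$ is represented by an interior lattice point of $\Delta$. Let $w(\chi)$ be the number of lattice points of class $\chi$ on the boundary of $\Delta$, where those in the interior of a facet are counted twice. Set $d(\chi)=v/q-w(\chi)$ for $\chi\ne0$, and $d(0)=v/q-w(0)+3$.

\begin{thm}\label{monomial}
Let $p=0$, and let $A\subset M$ be any finite set containing $0$ with 3-dimensional convex hull. Then $\Pic(Z)$ is free of rank $\sum_{\chi\in\Xi}d(\chi)$.
\end{thm}

\begin{proof}
Freeness is Proposition \ref{units}. We may assume that $k=\C$. For a cyclic subgroup $C\subset M/M'$, let $V_C$ be the sum of the spaces $V_\chi$ over the generators $\chi$ of $C$. It comes from a rational Hodge structure, on which $G$ acts through a cyclotomic field. The subspace $V_C\cap V^{\rm alg}$ is defined over $\Q$ and is stable under $G$. If it is nonzero, it therefore has a nonzero component in each of these $V_\chi$, and equals $V_C$ by Proposition \ref{irreducible}.

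By the Lefschetz theorem on $(1,1)$-classes, $V_C\subset V^{\rm alg}$ if and only if $V_C$ has no $(2,0)$ part. The residue of $t^m\omega/f$ is an eigenvector for the class of $m$. Hence $V^{\rm alg}=\bigoplus_{\chi\in\Xi}V_\chi$.

By \eqref{quotient} and Lemma \ref{dimV}, the functions $\dim V_\chi$ and $d(\chi)$ have the same sum over every subgroup of $M/M'$. By M\"obius inversion they have the same sum over the set of generators of every cyclic subgroup, and $\Xi$ is a disjoint union of such sets.
\end{proof}

For the Fermat quartic and for the very general member of the Dwork pencil in $\PP^3$ the formula gives $19$ and $18$. Adding the hyperplane class we recover the known Picard numbers $20$ and $19$.

\subsection{Examples and K3 surfaces}
We return to ample line bundles. The next two polytopes are taken from \cite{BS}. Both are tetrahedra, so that $\var$ is simplicial and $\rho(\var)=1$.

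\begin{example}\label{exgood}
Let $\Delta$ have vertices $(1,0,0)$, $(0,0,1)$, $(2,7,1)$, $(-1,-2,-1)$. Its only other lattice point is the origin, which is interior, at lattice distances $2,3,5,7$ from the facets. We have $v=17$ and $q=1$, so $\Cl(X)\simeq\Cl(\var)$ and $\rho(X)=1$. On the other hand $\dim V=16$ by Lemma \ref{dimV}. Over $\C$, the target of the map considered in \cite{BG1} has therefore dimension $14$, while its source has dimension at most $h^0(L)\,p_g(X)=5$. So this map is not surjective. The hypothesis of \cite{RS} fails too, since the only section of $K_\var+L$ vanishes on the toric divisors.
\end{example}

\begin{example}\label{exbad}
Let $\Delta$ have vertices $(-1,-1,0)$, $(2,-1,1)$, $(-1,2,-1)$, $(0,0,j)$, with $j\ge2$. Then $v=9j$, $n=j+4$, $q=3$ and $p_g(X)=j-1$. If $p\ne3$ we get $\rho(X)=6j+1$, so that no lower bound on the geometric genus implies the Noether-Lefschetz property. The extra curves are easy to see. The equation is
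$$c_1+c_2\,zx^3+c_3\,z^{-1}y^3+P(z)\,xy=0,\qquad\deg P=j,$$
a family of plane cubics which split into three lines for $3j$ values of $z$. If $p=3$, then $\rho(X)=1$ and $\Cl(X)\simeq\Cl(\var)\oplus(\Z/3\Z)^{j+1}$.
\end{example}

Finally, let $\var$ be a Gorenstein Fano threefold and $L=\cO(-K_\var)$, so that $X$ is a possibly singular K3 surface. Then $\Delta$ has an interior lattice point at distance one from every facet, and $q=1$ by Lemma \ref{faces}. Corollary \ref{criterion} gives the following integral form of the result of \cite{BG1} on K3 surfaces; over $\C$ it also follows from \cite{RS}.

\begin{thm}
Let $\var$ be a Gorenstein toric Fano threefold in any characteristic, and $X$ a very general anticanonical surface. Then the restriction $\Cl(\var)\to\Cl(X)$ is an isomorphism.
\end{thm}

\bigskip\frenchspacing

\begin{thebibliography}{99}

\bibitem{AS} A. Adolphson and S. Sperber, \emph{$A$-hypergeometric series and the Hasse-Witt matrix of a hypersurface}, Finite Fields Appl. 41 (2016), 55--63.

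\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{BS} M. Blanco and F. Santos, \emph{Non-spanning lattice 3-polytopes}, J. Combin. Theory Ser. A 161 (2019), 112--133; arXiv:1711.07603.

\bibitem{BKN} C. Borger, A. Kretschmer and B. Nill, \emph{Thin polytopes: lattice polytopes with vanishing local $h^*$-polynomial}, Int. Math. Res. Not. (2024); arXiv:2207.09323.

\bibitem{BG1} U. Bruzzo and A. Grassi, \emph{Picard group of hypersurfaces in toric 3-folds}, Internat. J. Math. 23 (2012); arXiv:1011.1003.

\bibitem{BG2} U. Bruzzo and A. Grassi, \emph{$\Q$-factorial Laurent rings}, J. Pure Appl. Algebra 216 (2012); arXiv:1108.4116.

\bibitem{BG3} U. Bruzzo and A. Grassi, \emph{The Noether-Lefschetz locus of surfaces in toric threefolds}, Commun. Contemp. Math. 20 (2018); arXiv:1508.01895.

\bibitem{Bry} J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986), 3--134.

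\bibitem{Car} P. Cartier, \emph{Questions de rationalit\'e des diviseurs en g\'eom\'etrie alg\'ebrique}, Bull. Soc. Math. France 86 (1958), 177--251.

\bibitem{Cox} D. A. Cox, \emph{Picard numbers of surfaces in 3-dimensional weighted projective spaces}, Math. Z. 201 (1989), 183--189.

\bibitem{CLS} D. A. Cox, J. B. Little and H. K. Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{DK} V. I. Danilov and A. G. Khovanski\u\i, \emph{Newton polyhedra and an algorithm for computing Hodge-Deligne numbers}, Math. USSR Izv. 29 (1987), 279--298.

\bibitem{dJS} A. J. de Jong and J. H. M. Steenbrink, \emph{Picard numbers of surfaces in 3-dimensional weighted projective spaces}, Math. Z. 206 (1991), 341--344.

\bibitem{Del} P. Deligne, \emph{Le th\'eor\`eme de Noether}, SGA 7 II, Expos\'e XIX, Lecture Notes in Math. 340, Springer, 1973.

\bibitem{Dol} I. Dolgachev, \emph{Newton polyhedra and factorial rings}, J. Pure Appl. Algebra 18 (1980), 253--258; correction, ibid. 21 (1981), 9--10.

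\bibitem{HLYY} A. Huang, B. Lian, S.-T. Yau and C. Yu, \emph{Hasse-Witt matrices, unit roots and period integrals}, arXiv:1801.01189.

\bibitem{Ill} L. Illusie, \emph{Complexe de de Rham-Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) 12 (1979), 501--661.

\bibitem{Ji} L. Ji, \emph{The Noether-Lefschetz theorem in arbitrary characteristic}, arXiv:2107.12962.

\bibitem{Jou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem{Katz} N. M. Katz, \emph{Affine cohomological transforms, perversity, and monodromy}, J. Amer. Math. Soc. 6 (1993), 149--222.

\bibitem{KW} R. Kiehl and R. Weissauer, \emph{Weil conjectures, perverse sheaves and $l$'adic Fourier transform}, Ergeb. Math. Grenzgeb. (3) 42, Springer, 2001.

\bibitem{Moi} B. G. Moishezon, \emph{Algebraic homology classes on algebraic varieties}, Izv. Akad. Nauk SSSR Ser. Mat. 31 (1967), 225--268.

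\bibitem{RS} G. V. Ravindra and V. Srinivas, \emph{The Noether-Lefschetz theorem for the divisor class group}, J. Algebra 322 (2009), 3373--3391.

\bibitem{Sam} P. Samuel, \emph{Classes de diviseurs et d\'eriv\'ees logarithmiques}, Topology 3, suppl. 1 (1964), 81--96.

\bibitem{Shi} T. Shioda, \emph{An explicit algorithm for computing the Picard number of certain algebraic surfaces}, Amer. J. Math. 108 (1986), 415--432.

\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, \emph{A formula for the Cartier operator on plane algebraic curves}, J. Reine Angew. Math. 377 (1987), 49--64.

\end{thebibliography}

\end{document}
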